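\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\hh}{{\mathbb{H}}}
\newcommand{\hc}{{\mathbb{H}_{\mathbb{C}}}}
\newcommand{\s}{{\mathbb{S}}}
\newcommand{\cc}{{\mathbb{C}}}
\newcommand{\rr}{{\mathbb{R}}}
\newcommand{\bb}{{\mathbb{B}}}
\newcommand{\ee}{{\mathbb{E}}}
\newcommand{\sch}{{\mathcal{S}}}
\newcommand{\sinf}{{\mathcal{S}_\infty}}
\newcommand{\lev}{{\mathcal{L}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{\bf Distortion of injective power series over the quaternions}
\author{Claude}
\date{Autonomous unpublished manuscript}

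\begin{document}

\maketitle

\begin{abstract}
We study the distortion of injective slice regular functions, without assuming that they preserve a complex line or that they are starlike. We first consider a series $g(q) = q + b_0 + q^{-1}b_1 + \dots$ which is injective for $|q|>1$, and we prove a sharp lower bound for the distance between two of its values. This extends Goluzin's distortion theorem to $\hh$. The proof is a maximum principle for the diameter of the smallest $2$-sphere that touches the images of two given spheres $x+y\s$.

We then turn to a series $f(q) = q + q^2a_2 + \dots$ which is injective in the unit ball. Koebe's bound $(1-r)/(1+r)^3$ holds from below for the slice derivative and for the spherical derivative, and its fourth power is the sharp lower bound for the Jacobian. As a map of $\rr^4$, $f$ is bi-Lipschitz on $\{|q|\leq r\}$, with the classical constants up to absolute factors. Kraus's inequality $|a_3-a_2^2|\leq 1$ also holds. On the other hand, the classical upper bound for the logarithmic derivative fails, even in order of magnitude.
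\end{abstract}

\section{Introduction}\label{sectionintroduction}

Let $\hh$ be the algebra of quaternions, with Euclidean scalar product $\la\cdot,\cdot\ra$, and let $\s$ be the $2$-sphere of square roots of $-1$. Each $I \in \s$ spans, together with $1$, a complex line $L_I$. We write $\iota$ for the imaginary unit of $\cc$ and we set
$$z_I = x+Iy \qquad \mbox{for } z = x+\iota y \in \cc,\ I \in \s.$$
A function is \emph{(slice) regular} if its restriction to each $L_I$ is holomorphic. On the unit ball $\bb$, the regular functions are the sums of the series $\sum q^n a_n$ (see \cite{advances}). Gentili and Stoppato \cite{powerseries} found where such a function can be expanded at a non-real point, and proved that regularity is equivalent to the existence of these expansions. The local part of Weierstrass's theory is thus available over $\hh$. The present paper concerns the next chapter of the complex theory, which is due to Koebe: the restrictions that injectivity imposes on a power series.

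\begin{definition}
We denote by $\sch$ the class of series $f(q) = q + \sum_{n \geq 2} q^n a_n$ which converge and are injective in $\bb$. We denote by $\sinf$ the class of series $g(q) = q + \sum_{n \geq 0} q^{-n} b_n$ which converge and are injective in $\ee = \{q \in \hh : |q|>1\}$.
\end{definition}

Let $f'$ be the slice derivative, $*$ the regular product and $f^{-*}$ the regular reciprocal. For $|q|=r$, the classical theory (see \cite{duren}) suggests the inequalities
\begin{eqnarray}
\frac{r}{(1+r)^2} \ \leq & |f(q)| & \leq\ \frac{r}{(1-r)^2}, \label{growth}\\
\frac{1-r}{(1+r)^3} \ \leq & |f'(q)| & \leq\ \frac{1+r}{(1-r)^3}, \label{distortion}\\
\frac{1-r}{1+r} \ \leq & |(qf' * f^{-*})(q)| & \leq\ \frac{1+r}{1-r}. \label{logarithmic}
\end{eqnarray}
Estimates of this type were obtained by Gal, Gonz\'alez-Cervantes and Sabadini \cite{gal} for series with real coefficients. Ren and Wang \cite{renwang} proved all six inequalities for the functions that map some $\bb \cap L_I$ injectively into $L_I$, and asked whether it is necessary to preserve a complex line. In both cases the proofs reduce to the complex theorems. Xu and Ren \cite{xuren} went further by treating slice starlike functions, which are defined by a positivity condition.

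Neither tool is available for a general $f \in \sch$. Moreover, the classical proofs rest on the area theorem, on square roots and on composition with arbitrary automorphisms of the disc, and regular functions cannot be composed in general. One should also recall that, for injective holomorphic maps of the ball of $\cc^2$, there is no distortion theorem at all. Our main result is the following two-point estimate.

\begin{theorem}\label{main}
Let $g \in \sinf$ and $\rho>1$. For all $z,w \in \cc$ with $|z|,|w| \geq \rho$ and all $I,J \in \s$,
\begin{equation}\label{twopoint}
|g(z_I) - g(w_J)| \geq \left(1-\frac{1}{\rho^2}\right) \frac{|I+J|}{2}\, |z-w|.
\end{equation}
In particular, if $|p|,|q| \geq \rho$ then
\begin{equation}\label{twopoint2}
|g(p)-g(q)| \geq \frac{1}{\sqrt 2}\left(1-\frac{1}{\rho^2}\right) |p-q|,
\end{equation}
and the factor $1/\sqrt2$ can be omitted when $p,q$ lie on the same complex line $L_I$ or on the same sphere $x+y\s$.
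\end{theorem}

For $g(q) = q+q^{-1}$, $|z|=\rho$ and $w = \bar z$, equality holds in (\ref{twopoint}) for all $I,J$. For complex univalent functions, the corresponding statement is Goluzin's distortion theorem (see \cite{goluzin,duren}).

The derivative $f'$ only describes $f$ along $L_I$. The remaining directions are governed by the \emph{spherical derivative} $\partial_s f(z_I) = (2Iy)^{-1}(f(z_I)-f(\bar z_I))$, which extends continuously to the real axis, where it equals $f'$. Theorem \ref{main} controls both derivatives, as well as the real differential $df_q$.

\begin{theorem}\label{lower}
Let $f \in \sch$ and $|q|=r<1$. Then
$$|f'(q)| \geq \frac{1-r}{(1+r)^3}, \qquad |\partial_s f(q)| \geq \frac{1-r}{(1+r)^3}, \qquad \det df_q \geq \frac{(1-r)^4}{(1+r)^{12}},$$
$$|(qf' * f^{-*})(q)| \geq \frac{1-r}{1+r}.$$
The Koebe function $q(1-q)^{-2}$ attains all four bounds at $q=-r$.
\end{theorem}

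\begin{theorem}\label{bilipschitz}
Let $f \in \sch$ and $r<1$. For all distinct $p,q$ with $|p|,|q| \leq r$,
$$\frac14\cdot \frac{1-r}{(1+r)^3} \leq \frac{|f(p)-f(q)|}{|p-q|} \leq 5\cdot\frac{1+r}{(1-r)^3}.$$
\end{theorem}

Thus all the elements of $\sch$ are quasiconformal on $\{|q|<r\}$, with a dilatation that only depends on $r$. We also extend to $\hh$ the inequality of Kraus \cite{kraus}. For real $x$, define the Schwarzian derivative as $S_f(x) = f'''(x)f'(x)^{-1} - \frac32 \left(f''(x)f'(x)^{-1}\right)^2$.

\begin{theorem}\label{kraus}
If $g \in \sinf$ then $|b_1| \leq 1$. If $f \in \sch$ then $|a_3-a_2^2| \leq 1$ and
$$|S_f(x)| \leq \frac{6}{(1-x^2)^2} \qquad \mbox{for } -1<x<1.$$
These bounds are sharp.
\end{theorem}

The growth estimate (\ref{growth}) and the one-quarter theorem are obtained along the way. The analogy with the complex case is not complete, however: in example \ref{counterexample} we exhibit a rational $f \in \sch$ for which the upper bound in (\ref{logarithmic}) is false. Four of the six inequalities above are therefore true in $\sch$, and one is false. We do not settle the last one, namely the upper bound in (\ref{distortion}). We prove it on the real axis, and elsewhere only up to a factor $27/8$. Nor do we prove the quaternionic Bieberbach conjecture $|a_n| \leq n$, which would imply it.

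In section \ref{sectionspheres} we encode the image of each sphere $x+y\s$ as a point of $\hh \otimes \cc$. We use the stem functions of \cite{ghiloniperotti}, and a quadratic form whose role in detecting values appears in \cite{picard,mongodi}. The same picture underlies the twistor transform of \cite{twistor}. In section \ref{sectiondelta} we define a function $\delta$, which measures the separation between the images of two spheres. Section \ref{sectionmaximum} contains the heart of the proof, a differential inequality for $\delta$. The idea of applying the maximum principle to two points that move as mirror images comes from reflection coupling \cite{lindvall} and from the two-point estimates of Andrews and Clutterbuck \cite{andrews}. Here the two points are replaced by one complex point of $\hh\otimes\cc$, and their mirror motion by a complex line. The theorems stated above are derived in sections \ref{sectionexterior} and \ref{sectionball}.


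\section{Spheres and complexified quaternions}\label{sectionspheres}

Let $\hc = \hh \otimes_\rr \cc$ be the algebra of the elements $Z = X+\iota Y$ with $X,Y \in \hh$, where $\iota$ is central. We write $\Im Z = Y$. We extend $\la\cdot,\cdot\ra$ to a complex bilinear form, and quaternionic conjugation to a complex linear map $Z \mapsto Z^c$. The quadratic form
$$N(Z) = \la Z,Z \ra = ZZ^c = |X|^2-|Y|^2+2\iota \la X,Y\ra$$
is multiplicative, and $Z^{-1} = Z^c/N(Z)$ when $N(Z) \neq 0$.

\begin{definition}
For $Z = X+\iota Y \in \hc$ and $I \in \s$, we set $Z_I = X+IY$ and $S(Z) = \{Z_I : I \in \s\}$.
\end{definition}

If $Y \neq 0$, then $S(Z)$ is the $2$-sphere with center $X$ and radius $|Y|$ in the affine hyperplane orthogonal to $Y$. If $Y=0$, it is the point $X$. This description shows that $S(Z^c)$ is the image of $S(Z)$ under quaternionic conjugation. It also yields the following.

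\begin{remark}\label{null}
$N(Z)=0$ if and only if $Z_I=0$ for some $I \in \s$.
\end{remark}

If $W = W_1+\iota W_2$ then $(ZW)_I = Z_IW_1+IZ_IW_2$. Hence, when $Z_I \neq 0$,
\begin{equation}\label{product}
(ZW)_I = Z_I\, W_{I^*}, \qquad I^* = Z_I^{-1} I Z_I.
\end{equation}

The \emph{stem function} of a series $f(q) = \sum q^n a_n$ is the holomorphic $\hc$-valued function $F(z) = \sum z^n a_n$. It satisfies $f(z_I) = F(z)_I$, so that $S(F(z))$ is the image of $x+y\s$. The stem functions of $f'$, $f*h$ and $f^{-*}$ are $F'$, $FH$ and $F^{-1}$, and $\partial_s f(z_I) = \Im F(z)/y$. Differentiating $f(z_I) = F(z)_I$, we get
\begin{equation}\label{differential}
df_q(v) = v^\parallel f'(q) + v^\perp \partial_s f(q)
\end{equation}
for $q \in L_I$ and $v = v^\parallel + v^\perp \in L_I \oplus L_I^\perp$.

\begin{remark}\label{conjugate}
The function $f$ is injective if and only if the sets $S(F(z))$ with $y \geq 0$ are pairwise disjoint and do not reduce to points for $y>0$. Therefore, if $f \in \sch$, the function $f^c$ with stem function $F^c$ also belongs to $\sch$.
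\end{remark}


\section{The function $\delta$}\label{sectiondelta}

In this section and in the next one, we fix $g \in \sinf$. Its stem function $G$ is defined on $E = \{z \in \cc : |z|>1\}$.

\begin{definition}
We call $z \in E$ a \emph{root} of $M \in \hc$ if $N(G(z)-M)=0$, that is, if $M_I = g(z_I)$ for some $I \in \s$. For distinct $z,\zeta \in E$ we define
$$\delta(z,\zeta) = \inf\{2|\Im M| : z \mbox{ and } \zeta \mbox{ are roots of } M\}.$$
\end{definition}

Geometrically, $\delta(z,\zeta)$ is the least diameter of a sphere $S(M)$ which meets both $S(G(z))$ and $S(G(\zeta))$, each at a point that carries the same label $I$ on the two spheres. It is symmetric, and it vanishes for $\zeta = \bar z$. We compute it by means of a difference quotient. For $z \in E$ and $q \in \ee$, set
$$D(z,q) = 1 - \sum_{n \geq 1} \sum_{k=1}^n z^{-k} q^{k-n-1} b_n \in \hc.$$
This function is smooth, and holomorphic in $z$. For each $\tau>1$, it satisfies
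\begin{equation}\label{infinity}
D(z,q) = 1+O\left(\frac{1}{|z||q|}\right) \qquad \mbox{for } |z|,|q| \geq \tau.
\end{equation}
Since $z$ commutes with $q$, we have $G(z)-g(q) = (z-q)D(z,q)$. For $q = \zeta_K$ it follows that
\begin{equation}\label{factor}
\begin{array}{rcl}
N(G(z)-g(q)) &=& (z-\zeta)(z-\bar\zeta)\, N(D(z,q)),\\[3pt]
g(z_K)-g(q) &=& (z_K-\zeta_K)\, D(z,q)_K.
\end{array}
\end{equation}

The next lemma is a form of the fact, proven in \cite{twistor}, that injective regular functions have no singular points.

\begin{lemma}\label{nonvanishing}
$N(D(z,q)) \neq 0$ for all $z \in E$, $q \in \ee$.
\end{lemma}

\begin{proof}
Let $\mathcal{Z}$ be the set of $q \in \ee$ for which $N(D(\cdot,q))$ has a zero in $E$. None of these functions vanishes identically, by (\ref{infinity}), so $\mathcal{Z}$ is open by Hurwitz's theorem. If $q = \zeta_K$ and $N(D(z,q))=0$, then $g(q) = g(z_I)$ for some $I$, by (\ref{factor}) and remark \ref{null}. Injectivity forces $z \in \{\zeta,\bar\zeta\}$. Hence $\mathcal{Z}$ is the zero set of the continuous function $q \mapsto N(D(\zeta,q))N(D(\bar\zeta,q))$. It is therefore closed and, by (\ref{infinity}), bounded. As $\ee$ is connected and unbounded, $\mathcal{Z}$ is empty.
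\end{proof}

By the lemma and by remark \ref{null}, the function
$$\Lambda(z,\zeta,K) = \frac{|N(D(z,\zeta_K))|}{|D(z,\zeta_K)_K|}$$
is smooth and positive on $E \times E \times \s$. We set $\lambda(z,\zeta) = \min_{K \in \s} \Lambda(z,\zeta,K)$, which is continuous and positive on $E \times E$.

\begin{prop}\label{formula}
For all distinct $z,\zeta \in E$, the infimum defining $\delta(z,\zeta)$ is attained and
$$\delta(z,\zeta) = |z-\bar\zeta|\, \lambda(z,\zeta).$$
Moreover, $\log\lambda$ is superharmonic in each variable and, for each $\tau>1$, it tends to $0$ as $|z|+|\zeta| \to \infty$ with $|z|,|\zeta| \geq \tau$.
\end{prop}

\begin{proof}
The elements of $\hc$ having the root $\zeta$ are those of the form $M = g(\zeta_K) + (\iota-K)Y$, with $K \in \s$ and $Y = \Im M\in \hh$. Fix $K$ and let $W = G(z)-g(\zeta_K)$. Since $N((\iota-K)Y)=0$, the point $z$ is a root of $M$ if and only if
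$$N(W) = 2\la W,(\iota-K)Y\ra = 2\la KW_K,Y\ra + 2\iota\la W_K,Y\ra.$$
The vectors $W_K = g(z_K)-g(\zeta_K)$ and $KW_K$ are orthogonal and have the same nonzero length. The least value of $2|Y|$ among the solutions is thus $|N(W)|/|W_K|$. By (\ref{factor}), this equals $|z-\bar\zeta|\Lambda(z,\zeta,K)$. Minimizing in $K$ proves the first statement.

For fixed $\zeta$ and $K$, the function $\log|N(D(z,\zeta_K))|$ is harmonic in $z$. The map $z \mapsto D(z,\zeta_K)_K$ is holomorphic with values in $\hh \simeq \cc^2$, where $\cc$ acts by left multiplication through $L_K$. The logarithm of its modulus is then subharmonic. Hence $\log\Lambda$ is superharmonic in $z$, and so is the continuous function $\log \lambda$. The symmetry of $\delta$ implies that of $\lambda$, first for $z \neq \zeta,\bar\zeta$ and then everywhere by continuity. The limit at infinity follows from (\ref{infinity}).
\end{proof}


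\section{A maximum principle for $\delta$}\label{sectionmaximum}

We now bound $\delta$ from below by the function
$$\beta(z,\zeta) = \left|\frac{z}{|z|}-\frac{\bar\zeta}{|\zeta|}\right| \sqrt{\left(|z|-\frac{1}{|z|}\right)\left(|\zeta|-\frac{1}{|\zeta|}\right)}.$$
Observe that $\beta \leq |z-\bar\zeta|$, because $|z-\bar\zeta|^2 = (|z|-|\zeta|)^2+|z||\zeta|\,\big|z/|z|-\bar\zeta/|\zeta|\big|^2$.

\begin{theorem}\label{comparison}
$|z-\bar\zeta|\,\lambda(z,\zeta) \geq \beta(z,\zeta)$ for all $z,\zeta \in E$.
\end{theorem}

The proof requires two lemmas. Let $b$ be a smooth real function of $(z,\zeta)$. At the points where the complex derivatives $b_z$ and $b_\zeta$ are both nonzero, we denote by $\lev b$ the value of the Levi form of $b$ on the vector $(1/b_z,1/b_\zeta)$:
$$\lev b = \frac{b_{z\bar z}}{|b_z|^2} + 2\,\mathrm{Re}\, \frac{b_{z\bar\zeta}}{b_z\overline{b_\zeta}} + \frac{b_{\zeta\bar\zeta}}{|b_\zeta|^2}.$$
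This quantity is unaffected by separate holomorphic changes of the variables $z$ and $\zeta$. If $\phi$ is a smooth function with $\phi'>0$, then
\begin{equation}\label{chain}
\lev(\phi(b)) = \frac{\lev b}{\phi'(b)} + \frac{4\phi''(b)}{\phi'(b)^2}.
\end{equation}
In particular, if $B = e^b$ then $\lev B = (\lev b+4)/B$.

\begin{lemma}\label{mirror}
Let $z_0 \neq \zeta_0,\bar\zeta_0$. Let $B$ be a smooth function such that $B \leq \delta$ near $(z_0,\zeta_0)$, with equality and with $B_zB_\zeta \neq 0$ at that point. Then $\lev B(z_0,\zeta_0) \leq 0$.
\end{lemma}

\begin{proof}
Choose $M_0$ having the roots $z_0,\zeta_0$ and such that $2|\Im M_0| = \delta(z_0,\zeta_0)$. This number is positive by proposition \ref{formula}. Set
$$v = \frac{\Im M_0}{|\Im M_0|}, \qquad A = G(z_0)-M_0, \qquad A' = G(\zeta_0)-M_0.$$
We have $N(A)=N(A')=0$. On the other hand, $g(z_{0\,I}) \neq g(\zeta_{0\,I})$ for all $I$, so that $N(A-A') \neq 0$ by remark \ref{null}. Hence $\la A,A'\ra \neq 0$, and $A,A'$ are linearly independent over $\cc$. It follows that
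$$\mathcal{V} = \{(z,\zeta,M) : N(G(z)-M) = N(G(\zeta)-M) = 0\}$$
is a complex manifold near $(z_0,\zeta_0,M_0)$. Its tangent space there is defined by
\begin{equation}\label{tangent}
\la A,dM\ra = \la A,G'(z_0)\ra\, dz, \qquad \la A',dM\ra = \la A',G'(\zeta_0)\ra\, d\zeta,
\end{equation}
and $dz,d\zeta$ take arbitrary values on it.

The function $2|\Im M|-B(z,\zeta)$ has a local minimum on $\mathcal{V}$ at our point. On the tangent space, we thus have $\mathrm{Im}\la v,dM\ra = \mathrm{Re}(B_z dz+B_\zeta d\zeta)$. By complex linearity,
\begin{equation}\label{critical}
\la v,dM\ra = \iota\,(B_z dz+B_\zeta d\zeta).
\end{equation}
Taking $dz=d\zeta=0$, we see that $v$ is orthogonal to every vector that is orthogonal to $A$ and $A'$. Therefore $v = \alpha A+\alpha'A'$ with $\alpha,\alpha' \in \cc$. Comparing (\ref{tangent}) with (\ref{critical}) gives
\begin{equation}\label{multipliers}
\alpha\la A,G'(z_0)\ra = \iota B_z, \qquad \alpha'\la A',G'(\zeta_0)\ra = \iota B_\zeta.
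\end{equation}
Furthermore, $1 = \la v,v\ra = 2\alpha\alpha'\la A,A'\ra$, whence
\begin{equation}\label{half}
\alpha\la A,v\ra = \alpha'\la A',v\ra = \frac12.
\end{equation}

By (\ref{multipliers}), $z_0$ and $\zeta_0$ are simple zeros of $N(G(\cdot)-M_0)$. For small $t \in \cc$, the point
$$M(t) = M_0+2\iota t v$$
then has roots $z(t),\zeta(t)$ that depend holomorphically on $t$. Equations (\ref{tangent}), (\ref{multipliers}) and (\ref{half}) yield $z'(0) = 1/B_z$ and $\zeta'(0) = 1/B_\zeta$. Now
$$|\Im M(t)| = |\Im M_0|+2\,\mathrm{Re}\,t$$
is harmonic, while $2|\Im M(t)|-B(z(t),\zeta(t))$ has a local minimum at $t=0$. Applying $\partial^2/\partial t\partial\bar t$ at $t=0$, we obtain $-\lev B \geq 0$.
\end{proof}

\begin{lemma}\label{barrier}
On the open set $\{\beta>0\} \subset E \times E$, the function $\beta$ is smooth, $\beta_z\beta_\zeta \neq 0$ and $\lev\beta \geq 0$.
\end{lemma}

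\begin{proof}
We use the local coordinates $u = s+\iota\theta$ and $u' = s'+\iota\theta'$, with $z = e^u$ and $\zeta = e^{u'}$. If $\psi = (\theta+\theta')/2$, then
$$b = \log\beta = \log 4 + \log|\sin\psi| + \frac12\log\sinh s + \frac12\log\sinh s'.$$
We get $b_u = (\coth s-\iota\cot\psi)/4 \neq 0$, and similarly for $b_{u'}$. Setting $\xi = 1/b_u$ and $\xi' = 1/b_{u'}$, we compute
$$\lev b = -\frac{|\xi|^2}{8\sinh^2 s} - \frac{|\xi'|^2}{8\sinh^2 s'} - \frac{|\xi+\xi'|^2}{16\sin^2\psi}.$$
Since $16/|\xi|^2 = \coth^2 s+\cot^2\psi = 1/\sinh^2 s+1/\sin^2\psi$, we have
$$\frac{|\xi|^2}{8\sinh^2 s} = 2-\frac{|\xi|^2}{8\sin^2\psi},$$
and the same identity holds for $\xi',s'$. Consequently,
$$\beta\,\lev\beta = \lev b+4 = \frac{2|\xi|^2+2|\xi'|^2-|\xi+\xi'|^2}{16\sin^2\psi} = \frac{|\xi-\xi'|^2}{16\sin^2\psi} \geq 0.\qedhere$$
\end{proof}

It remains to produce a contact point, and to keep it away from the set $z=\zeta$, where lemma \ref{mirror} does not apply.

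\begin{proof}[Proof of theorem \ref{comparison}]
For $\tau>1$, the function $g(\tau q)/\tau$ belongs to $\sinf$, and its function $\lambda$ is $\lambda(\tau z,\tau\zeta)$. It suffices to prove the theorem for these functions and to let $\tau \to 1$. We may thus assume that $\lambda$ is continuous and bounded below by a positive constant for $|z|,|\zeta| \geq 1$, and that it tends to $1$ at infinity.

Fix $\eta>0$ and let $\phi(t) = t^2/(t+\eta)$, so that $\phi',\phi''>0$ for $t>0$. By lemma \ref{barrier} and formula (\ref{chain}), we have $\lev(\phi(\beta))>0$. In other words, $b = \log\phi(\beta)$ satisfies
\begin{equation}\label{strict}
b_zb_\zeta \neq 0, \qquad \lev b>-4
\end{equation}
on $\{\beta>0\}$. On this set, consider the continuous function
$$\Theta = \frac{\phi(\beta)}{|z-\bar\zeta|\,\lambda} \leq \frac{\beta}{(\beta+\eta)\lambda}.$$
We claim that $\Theta \leq 1$. The theorem will follow by letting $\eta \to 0$.

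Suppose that $m = \sup\Theta>1$. The previous bound shows that $m$ is finite. It also shows that $\mathcal{K} = \{\Theta \geq (1+m)/2\}$ is bounded and that $\beta$ is bounded away from $0$ on it. As $\beta$ vanishes when $|z|=1$ or $|\zeta|=1$, the set $\mathcal{K}$ is a compact subset of $\{\beta>0\}$.

For $\varepsilon>0$, let $P_\varepsilon$ be a point of $\mathcal{K}$ where $\Theta\,|z-\zeta|^\varepsilon$ is maximal. The function $|z-\zeta|$ is bounded on $\mathcal{K}$, and $\Theta$ takes values arbitrarily close to $m$ at points with $z \neq \zeta$. Hence $\Theta(P_\varepsilon) \to m$ as $\varepsilon \to 0$. For small $\varepsilon$, the point $P_\varepsilon$ is interior to $\mathcal{K}$ and has $z \neq \zeta$. Choose $K_\varepsilon \in \s$ with $\Lambda(P_\varepsilon,K_\varepsilon) = \lambda(P_\varepsilon)$. Along a sequence, $(P_\varepsilon,K_\varepsilon)$ tends to some $(P_0,K_0)$ with $\Theta(P_0)=m$ and $\Lambda(P_0,K_0) = \lambda(P_0)$.

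The smooth function
$$h(z,\zeta,K) = b - \log|z-\bar\zeta| - \log\Lambda(z,\zeta,K)$$
is at most $\log\Theta$, with equality at $(P_\varepsilon,K_\varepsilon)$ and at $(P_0,K_0)$. Thus $h(\cdot,K_0)$ has a maximum at $P_0$, and $h(\cdot,K_\varepsilon)+\varepsilon\log|z-\zeta|$ has a local maximum at $P_\varepsilon$. Taking gradients in $(z,\zeta)$, we find
\begin{equation}\label{small}
\nabla\big(\varepsilon\log|z-\zeta|\big)(P_\varepsilon) = -\nabla h(P_\varepsilon,K_\varepsilon) \to -\nabla h(P_0,K_0) = 0.
\end{equation}

Let $b_\varepsilon = b+\varepsilon\log|z-\zeta|+c_\varepsilon$, where the constant $c_\varepsilon$ is such that $e^{b_\varepsilon} = \delta$ at $P_\varepsilon$. By proposition \ref{formula} and by the choice of $P_\varepsilon$, we have $e^{b_\varepsilon} \leq \delta$ near $P_\varepsilon$. By (\ref{small}), the first derivatives of $b_\varepsilon$ at $P_\varepsilon$ tend to those of $b$ at $P_0$. In particular, lemma \ref{mirror} applies for small $\varepsilon$ and gives $\lev b_\varepsilon(P_\varepsilon) \leq -4$. Finally, $b_\varepsilon$ and $b$ have the same Levi form, because $\log|z-\zeta|$ is pluriharmonic. Passing to the limit, we get $\lev b(P_0) \leq -4$, which contradicts (\ref{strict}).
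\end{proof}


\section{Distortion outside the unit ball}\label{sectionexterior}

\begin{proof}[Proof of theorem \ref{main}]
If $|z|=|\zeta|=\rho$, then $\beta(z,\zeta) = (1-\rho^{-2})|z-\bar\zeta|$. By theorem \ref{comparison} and by continuity, $\lambda \geq 1-\rho^{-2}$ for all such $z,\zeta$. In view of proposition \ref{formula}, we can apply the minimum principle to $\log\lambda$, first in $z$ and then in $\zeta$. We obtain
$$\lambda(z,\zeta) \geq 1-\rho^{-2} \qquad \mbox{for } |z|,|\zeta| \geq \rho.$$

By continuity, it suffices to prove (\ref{twopoint}) when $I+J \neq 0$ and $z \neq \bar w$. Set
$$Y = (I+J)^{-1}(g(z_I)-g(w_J)), \qquad M = g(z_I)-IY+\iota Y.$$
Then $M_I = g(z_I)$ and $M_{-J} = g(w_J) = g(\bar w_{-J})$, so that $z$ and $\bar w$ are roots of $M$. Hence
$$2|Y| \geq \delta(z,\bar w) = |z-w|\,\lambda(z,\bar w) \geq (1-\rho^{-2})|z-w|,$$
which is (\ref{twopoint}).

For $p = z_I$ and $q = w_J = \bar w_{-J}$, a direct computation gives
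$$|p-q|^2 = \frac{|I+J|^2}{4}|z-w|^2+\frac{|I-J|^2}{4}|z-\bar w|^2.$$
Inequality (\ref{twopoint}), applied to both representations of $q$, bounds each summand by $(1-\rho^{-2})^{-2}|g(p)-g(q)|^2$. This proves (\ref{twopoint2}). If $p,q$ lie on the same complex line, we can choose $J=I$. If they lie on the same sphere, we can choose $w = \bar z$. In both cases, the second summand vanishes.
\end{proof}

To pass from $\sinf$ to $\sch$, we need the following consequence.

\begin{prop}\label{omitted}
Let $g \in \sinf$, $c \in \hh \setminus g(\ee)$ and $|q|=\rho>1$. Then $|c-b_0| \leq 2$ and
$$\rho+\frac1\rho-2 \leq |g(q)-c| \leq \rho+\frac1\rho+2.$$
\end{prop}

\begin{proof}
Set $g(\infty)=\infty$. By invariance of domain, $g$ is a homeomorphism of $\ee \cup \{\infty\}$ onto an open subset of $\hh \cup \{\infty\}$. Define $V : \hh \to \rr$ by $V(g(q)) = |q|+1/|q|$, and by $V=2$ outside $g(\ee)$. This function is continuous, because $|q| \to 1$ when $g(q)$ tends to a point of $\hh\setminus g(\ee)$.

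If $q'$ tends to $q \in \ee$, we can write $q = z_I$ and $q' = w_J$ with $w \to z$ and $|I+J| \to 2$ (for real $q$, take $I=J$). Inequality (\ref{twopoint}) then gives
$$(1-|q|^{-2})\,\big||q|-|q'|\big| \leq (1+o(1))\,|g(q)-g(q')|.$$
So the pointwise Lipschitz constant of $V$ is at most $1$ on $g(\ee)$. Since $V$ is continuous and constant outside $g(\ee)$, it is $1$-Lipschitz on each segment, hence on $\hh$. This proves the lower bound for $|g(q)-c|$.

As $a \to \infty$ in $\hh$, we have $V(a)-|a-b_0| \to 0$. For any $a$ and any unit quaternion $v$ with $a-b_0 = |a-b_0|v$, it follows that
$$V(a) \geq \lim_{t \to +\infty} \big(V(a+tv)-t\big) = |a-b_0|.$$
Thus $|c-b_0| \leq 2$ and $|g(q)-b_0| \leq \rho+1/\rho$, and the upper bound follows.
\end{proof}


\section{Distortion in the unit ball}\label{sectionball}

Let $f \in \sch$ have stem function $F$. Since $f$ only vanishes at $0$, remark \ref{null} shows that $F(z)/z$ is invertible throughout the unit disc. Hence $G(z) = F(1/z)^{-1}$ is the stem function of a series
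\begin{equation}\label{reciprocal}
g(q) = q-a_2+q^{-1}(a_2^2-a_3)+\dots
\end{equation}
converging in $\ee$. For $q = z_I \in \bb \setminus \{0\}$, set $I^* = f(q)^{-1}If(q)$ and $q^* = z_{I^*} = f(q)^{-1}qf(q)$. Formula (\ref{product}) gives
\begin{equation}\label{inversion}
g\big((q^*)^{-1}\big) = f(q)^{-1}.
\end{equation}
The map $q \mapsto q^*$ is a bijection of each sphere $x+y\s$, whose inverse is constructed in the same way from $F^{-1}$. Therefore $g \in \sinf$ and $0 \notin g(\ee)$. Conversely, every $g \in \sinf$ that omits the value $0$ arises in this way from some $f \in \sch$.

\begin{prop}\label{growthprop}
Every $f \in \sch$ satisfies (\ref{growth}). Moreover, $|a_2| \leq 2$ and $f(\bb)$ contains the ball $B(0,1/4)$.
\end{prop}

\begin{proof}
Proposition \ref{omitted}, with $c=0$ and $\rho = 1/r$, gives (\ref{growth}) and $|a_2| \leq 2$. If $a \notin f(\bb)$ then $a^{-1} \notin g(\ee)$, whence $|a^{-1}| \leq |a_2|+2 \leq 4$.
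\end{proof}

For nonzero $p,q \in \bb$, formula (\ref{inversion}) implies
\begin{equation}\label{transfer}
|f(p)-f(q)| = |f(p)|\,|f(q)|\,\left|g\big((p^*)^{-1}\big)-g\big((q^*)^{-1}\big)\right|.
\end{equation}
In the next two proofs, we write $\kappa = (1-r)/(1+r)^3$.

\begin{proof}[Proof of theorem \ref{lower}]
By continuity, we may assume that $q = z_I$ with $y>0$. Let $v \in \hh$ and, for small real $t$, write $p = q+tv = w_J$ with $w$ close to $z$ and $J$ close to $I$. As $t \to 0$, we have $J^* \to I^*$ and $|w-z| = |t||v^\parallel|+o(t)$. We apply (\ref{twopoint}) to the points $(1/z)_{I^*}$ and $(1/w)_{J^*}$. From (\ref{transfer}) and (\ref{growth}), we obtain
\begin{equation}\label{horizontal}
|df_q(v)| \geq \frac{1-r^2}{r^2}\,|f(q)|^2\,|v^\parallel| \geq \kappa\,|v^\parallel|.
\end{equation}
For $v=1$, this gives $|f'(q)| \geq \kappa$.

Next, choose $p_1,p_2 \in x+y\s$ such that $p_1^* = z_I$ and $p_2^* = \bar z_I$. The points $(p_1^*)^{-1}$ and $(p_2^*)^{-1}$ lie on $L_I$, at distance $2y/r^2$. The sphere $f(x+y\s)$ has diameter $2y|\partial_s f(q)|$. Hence (\ref{transfer}), theorem \ref{main} and (\ref{growth}) yield
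$$2y\,|\partial_s f(q)| \geq |f(p_1)-f(p_2)| \geq \frac{r^2}{(1+r)^4}\,(1-r^2)\,\frac{2y}{r^2} = 2y\kappa.$$

By (\ref{differential}), $df_q$ maps $L_I^\perp$ onto a plane $\Pi$, multiplying lengths by $|\partial_s f(q)| \geq \kappa$. By (\ref{horizontal}), the distance of $df_q(v)$ from $\Pi$ is at least $\kappa|v|$ for all $v \in L_I$. Thus $|\det df_q| \geq \kappa^4$. The determinant is then positive on $\bb$, since it never vanishes and it equals $1$ at the origin.

Finally, (\ref{product}) shows that the value of $zF(z)^{-1}F'(z)$ at $I^*$ is $f(q)^{-1}qf'(q)$. By the first inequality in (\ref{horizontal}) and by (\ref{growth}), its modulus is at least
$$\frac{1-r^2}{r}\,|f(q)| \geq \frac{1-r}{1+r}.$$
So all the points of $S(zF^{-1}F')$ have modulus at least $(1-r)/(1+r)$. By remark \ref{conjugate}, the same is true of $S(z(F^c)^{-1}(F^c)')$. The conjugate of this sphere is $S(zF'F^{-1})$, which is the set of values of $qf'*f^{-*}$ on $x+y\s$.

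The Koebe function has real coefficients and is univalent in the complex disc, so it belongs to $\sch$. At $q=-r$, its differential is $\kappa$ times the identity, and the four equalities follow.
\end{proof}

\begin{proof}[Proof of theorem \ref{bilipschitz}]
For the lower bound, we may assume that $0<|q| \leq |p|$. By (\ref{transfer}), (\ref{twopoint2}) and (\ref{growth}),
$$|f(p)-f(q)| \geq \frac{|f(p)||f(q)|}{|p||q|}\cdot\frac{1-r^2}{\sqrt2}\,|p^*-q^*| \geq \frac{\kappa}{\sqrt2}\,|p^*-q^*|.$$
Let $u = f(p)/|f(p)|$ and $u' = f(q)/|f(q)|$. Since $p = up^*u^{-1}$ and $q = u'q^*u'^{-1}$, we have $|p-q| \leq |p^*-q^*|+2|q||u-u'|$. Moreover,
$$|q|\,|u-u'| \leq \frac{|q|\,|f(p)-f(q)|}{\sqrt{|f(p)||f(q)|}} \leq (1+r)^2|f(p)-f(q)| \leq \frac{|f(p)-f(q)|}{\kappa}.$$
Altogether, $\kappa|p-q| \leq (2+\sqrt2)|f(p)-f(q)|$, and $2+\sqrt2<4$.

For the upper bound, let $q \in L_I$ and $|q| \leq r$. We combine (\ref{growth}) with Cauchy's estimate on the disc of $L_I$ having center $q$ and radius $(1-r)/3$. The result is
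\begin{equation}\label{upper}
|f'(q)| \leq \frac94\cdot\frac{1+2r}{(1-r)^3} \leq \frac{27}{8}\cdot\frac{1+r}{(1-r)^3}.
\end{equation}
The same bound holds for $\partial_s f(q)$, which is the mean value of $f'$ on the segment from $\bar q$ to $q$. By (\ref{differential}), the norm of $df_q$ is at most $\sqrt2$ times this bound. We conclude by integrating along segments, since $27\sqrt2/8<5$.
\end{proof}

Montel's theorem, applied to the stem functions, now gives the following.

\begin{corollary}
The class $\sch$ is compact for the topology of locally uniform convergence. For $f \in \sch$ and $|q| \leq r$, the ratio between the largest and the smallest singular value of $df_q$ is at most $20\,(1+r)^4/(1-r)^4$.
\end{corollary}

\begin{proof}[Proof of theorem \ref{kraus}]
Let $g \in \sinf$. Theorem \ref{main}, applied to nearby points of the same complex line, gives $|g'(q)| \geq 1-|q|^{-2}$. Choose a unit quaternion $u$ such that $u^{-2}b_1 = |b_1|$. As $\rho \to \infty$, we have $g'(\rho u) = 1-|b_1|\rho^{-2}+O(\rho^{-3})$, whence $|b_1| \leq 1$. By (\ref{reciprocal}), $|a_3-a_2^2| \leq 1$ for all $f \in \sch$.

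Now fix a real $x \in (-1,1)$. The map $q \mapsto (q+x)(1+xq)^{-1}$ is a bijection of $\bb$ with real Taylor coefficients. Hence
$$f_x(q) = \left[f\big((q+x)(1+xq)^{-1}\big)-f(x)\right]\left[(1-x^2)f'(x)\right]^{-1}$$
belongs to $\sch$. Differentiating along the real axis, we find that its coefficients satisfy
\begin{equation}\label{koebetransform}
2a_2 = (1-x^2)f''(x)f'(x)^{-1}-2x, \qquad 6(a_3-a_2^2) = (1-x^2)^2S_f(x).
\end{equation}
The bound for $S_f$ follows. Equality holds for $q+q^{-1}$ and for the Koebe function.
\end{proof}

\begin{corollary}
Let $f \in \sch$. For all real $\mu \geq 1$, the sharp Fekete--Szeg\H{o} inequality $|a_3-\mu a_2^2| \leq 4\mu-3$ holds. Moreover, the upper bound in (\ref{distortion}) holds at the real points of $\bb$.
\end{corollary}

\begin{proof}
We have $|a_3-\mu a_2^2| \leq |a_3-a_2^2|+(\mu-1)|a_2|^2 \leq 4\mu-3$, with equality for the Koebe function. The derivative of $\log|f'(x)|$ is the real part of $f''(x)f'(x)^{-1}$. By (\ref{koebetransform}) and proposition \ref{growthprop}, its modulus is at most $(4+2|x|)/(1-x^2)$, and it suffices to integrate.
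\end{proof}

In the complex case, the upper bound in (\ref{distortion}) is the product of those in (\ref{growth}) and (\ref{logarithmic}). This route is closed over $\hh$, as the following example shows.

\begin{example}\label{counterexample}
The function
$$f(q) = (1+q^2)^{-2}\left(q+\sqrt2\,q^2j-q^3i\right)$$
belongs to $\sch$, and
$$\liminf_{r \to 1}\ (1-r)^2 \max_{|q|=r}|(qf'*f^{-*})(q)| \geq 1.$$
In particular, the upper bound in (\ref{logarithmic}) fails for all $r$ close to $1$.
\end{example}

\begin{proof}
Let $W(z) = 1-\sqrt2\,zj+z^2i$. Then $N(W) = (1+z^2)^2$, and the stem function of $f$ is $F = zW^c/N(W) = zW^{-1}$. The corresponding function on $\ee$ is $g(q) = q-\sqrt2\,j+q^{-1}i$. It is injective, because
$$|g(p)-g(q)| \geq \left(1-\frac{1}{|p||q|}\right)|p-q|.$$
It omits the value $0$, because $N(G(z)) = z^{-2}(1+z^2)^2 \neq 0$ on $E$. Hence $f \in \sch$.

The stem function of $qf'*f^{-*}$ is
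$$zF'F^{-1} = 1-zW^{-1}W' = 1-\frac{zW^cW'}{(1+z^2)^2}.$$
At $z=\iota$, we compute
$$Z = -zW^cW' = -\iota\,(1+i+\iota\sqrt2\,j)(-\sqrt2\,j+2\iota i) = 2i+\iota\sqrt2\,(j-k).$$
The sphere $S(Z)$ has radius $2$ and passes through $0$ and $4i$. Taking $z=\iota r$, we conclude that the maximum of $|qf'*f^{-*}|$ on the sphere $r\s$ is asymptotic to $4/(1-r^2)^2$ as $r \to 1$.
\end{proof}

Two constants remain to be determined. We do not know whether the factor $27/8$ in (\ref{upper}) can be replaced by $1$, nor whether the factor $1/\sqrt2$ in (\ref{twopoint2}) can be omitted for all pairs of points.


\begin{thebibliography}{99}

\bibitem{andrews}
B.~Andrews and J.~Clutterbuck.
Proof of the fundamental gap conjecture.
{\em J. Amer. Math. Soc.}, 24:899--916, 2011.

\bibitem{picard}
C.~Bisi and J.~Winkelmann.
On a quaternionic Picard theorem.
{\em Proc. Amer. Math. Soc. Ser. B}, 7:106--117, 2020.

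\bibitem{duren}
P.~L. Duren.
{\em Univalent functions}.
Springer, New York, 1983.

\bibitem{gal}
S.~G. Gal, J.~O. Gonz\'alez-Cervantes, and I.~Sabadini.
On some geometric properties of slice regular functions of a quaternion variable.
{\em Complex Var. Elliptic Equ.}, 60:1431--1455, 2015.

\bibitem{twistor}
G.~Gentili, S.~Salamon, and C.~Stoppato.
Twistor transforms of quaternionic functions and orthogonal complex structures.
{\em J. Eur. Math. Soc.}, 16:2323--2353, 2014.

\bibitem{powerseries}
G.~Gentili and C.~Stoppato.
Power series and analyticity over the quaternions.
{\em Math. Ann.}, 352:113--131, 2012.

\bibitem{advances}
G.~Gentili and D.~C. Struppa.
A new theory of regular functions of a quaternionic variable.
{\em Adv. Math.}, 216:279--301, 2007.

\bibitem{ghiloniperotti}
R.~Ghiloni and A.~Perotti.
Slice regular functions on real alternative algebras.
{\em Adv. Math.}, 226:1662--1691, 2011.

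\bibitem{goluzin}
G.~M. Goluzin.
{\em Geometric theory of functions of a complex variable}.
Amer. Math. Soc., Providence, 1969.

\bibitem{kraus}
W.~Kraus.
\"Uber den Zusammenhang einiger Charakteristiken eines einfach zusammenh\"angenden Bereiches mit der Kreisabbildung.
{\em Mitt. Math. Sem. Giessen}, 21:1--28, 1932.

\bibitem{lindvall}
T.~Lindvall and L.~C.~G. Rogers.
Coupling of multidimensional diffusions by reflection.
{\em Ann. Probab.}, 14:860--872, 1986.

\bibitem{mongodi}
S.~Mongodi.
Holomorphicity of slice-regular functions.
arXiv:1807.05899.

\bibitem{renwang}
G.~Ren and X.~Wang.
Growth and distortion theorems for slice monogenic functions.
{\em Pacific J. Math.}, 290:169--198, 2017.

\bibitem{xuren}
Z.~Xu and G.~Ren.
Slice starlike functions over quaternions.
{\em J. Geom. Anal.}, 28:3775--3806, 2018.

\end{thebibliography}

\end{document}
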